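# Bethe eigenvectors of higher transfer matrices from commutativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukhin, Tarasov and Varchenko proved that the nested Bethe vectors of the $\mathfrak{gl}_N$ XXX and Gaudin models are eigenvectors of all higher transfer matrices. We deduce this from the commutativity of the transfer matrices. We add sites to the chain at the Bethe roots, and the creation operator becomes a product of commuting Hamiltonians of the enlarged chain. The argument gives the universal off-shell identities, for an arbitrary diagonal twist and with control of all denominators.

## 1. Introduction

**Known results.** Kulish and Reshetikhin [KR] constructed eigenvectors of the first transfer matrix of the $\mathfrak{gl}_N$ XXX chain. Mukhin, Tarasov and Varchenko proved that these are eigenvectors of all transfer matrices and found the eigenvalues [MTV, Theorems 5.4, 6.1]. Their proof decomposes fused $R$-matrices into blocks and derives exchange relations for the blocks of the fused monodromy matrix. It then moves these blocks through the creation operators and collects the unwanted terms by an $R$-matrix symmetrization. The Gaudin case [MTV, Theorems 8.6, 9.2] is obtained by degenerating that computation. Lu [Lu] extended the method to $\mathfrak{gl}_{m|n}$. It is the only proof of the full XXX theorem that I know.

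Other approaches address related statements. Feigin, Frenkel and Reshetikhin [FFR] treat the Gaudin model using Wakimoto modules at the critical level; see also [MM]. For quantum affine algebras, [FH] describes the eigenvalues without Bethe vectors, and [AO] obtains eigenvectors in products of fundamental modules from quasimap counts. The zero-mode method of [LPR] treats the first transfer matrix.

**What is new.** We prove the four theorems of [MTV] just listed without any exchange relation between transfer matrices and creation operators. We do not assume the result of [KR]. All transfer matrices are handled at once, and the Gaudin case needs no limit. We also correct one denominator in [MTV, Theorem 5.4].

The idea is to put, at each Bethe root $t_i$ of one colour, an extra site whose module contains the trivial module. The residue $H_i$ of the first transfer matrix at $t_i$ kills every vector that is trivial at that site. By commutativity, $H_1\cdots H_r$ is then defined on the quotient by all such vectors and intertwines all transfer matrices. On the relevant part of the quotient the monodromy matrix is block triangular, so its determinant factors. The Bethe equations ensure that the image lies in the original chain.

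Placing modules at the Bethe roots is an idea of [FFR], realized there differently. Transfer matrices evaluated at the inhomogeneities are used to generate states in [MN]. The chain of lower rank that appears below is that of [KR].

**What is quoted.** Besides the definitions, Theorems 1–3 use two classical facts. Neither concerns the action of transfer matrices on Bethe vectors.

* **(C)** The coefficients of the transfer matrices (2) commute with each other [KS; Mo, §1.14]. So do those of the Gaudin transfer matrices (14) [T, CF].
* **(S)** The expression (3) is symmetric in the variables of each colour [TV1, Theorem 3.3.4]; a short proof is in [TV2, §2]. We use this only to remove a spurious denominator.

## 2. The theorem

The Yangian $Y=Y(\mathfrak{gl}_N)$ is generated by the coefficients of series $T_{ab}(u)=\delta_{ab}+O(u^{-1})$. Its relations have two equivalent forms:

$$
\begin{aligned}
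(u-s)[T_{ab}(u),T_{cd}(s)]&=T_{cb}(s)T_{ad}(u)-T_{cb}(u)T_{ad}(s)\\
&=T_{ad}(u)T_{cb}(s)-T_{ad}(s)T_{cb}(u).
\end{aligned}\tag{1}
$$

A $\mathfrak{gl}_N$-module gives an evaluation module by $T_{pq}(u)=\delta_{pq}+e_{qp}/(u-z)$. On tensor products the matrices $T(u)$ multiply. Let $Y_+$ be the left ideal generated by the coefficients of $T_{pq}(u)$ with $p>q$.

Put $\operatorname{rdet}A=\sum_\sigma\operatorname{sgn}(\sigma)A_{1\sigma(1)}\cdots A_{N\sigma(N)}$ and $\tau=e^{-\partial_u}$. Fix any diagonal matrix $Q=\operatorname{diag}(Q_1,\dots,Q_N)$. The **transfer matrices** are defined by

$$
\operatorname{rdet}\bigl(1-T(u)Q\tau\bigr)=\sum_k(-1)^k\,\mathcal T_k(u)\,\tau^k. \tag{2}
$$

Thus $\mathcal T_k(u)$ is the $Q$-weighted sum of the principal quantum minors of size $k$, that is, $\operatorname{tr}Q^{\wedge k}T^{\wedge k}(u)$.

Take indeterminates $t^a_i$ with $1\le a<N$ and $1\le i\le\xi^a$, and put $\xi^0=\xi^N=0$. We call $a$ the colour of $t^a_i$. We work with power series in $u^{-1}$ and the $(t^a_i)^{-1}$, allowing rational functions of $u,t$ as scalars. The substitution $u=t^a_i$ is defined in such power series, so residues at $u=t^a_i$ make sense.

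List the variables lexicographically as $t_1,\dots,t_m$, with colours $a_1\le\dots\le a_m$. Let $R_{ji}=1+P_{ji}/(t_j-t_i)$ act on $(\mathbb C^N)^{\otimes m}$, where $P_{ji}$ is the flip. The **universal Bethe vector** [MTV, (5.1), (5.2)] is

$$
\mathbb B(t)=\prod_{\substack{i<j\\a_i=a_j}}\frac{t_j-t_i}{t_j-t_i+1}\;
\Bigl\langle a_1,\dots,a_m\Bigm|T^{(1)}(t_1)\cdots T^{(m)}(t_m)\prod_{i<j}R_{ji}\Bigm|a_1+1,\dots,a_m+1\Bigr\rangle, \tag{3}
$$

with the $R_{ji}$ ordered lexicographically in $(i,j)$. Set

$$
y_a(u)=\prod_i(u-t^a_i),\qquad y=\prod_a y_a,\qquad
\Delta_a=\prod_{i<j}(t^a_j-t^a_i),\qquad \gamma_a=\prod_j y_a(t^{a+1}_j),
$$

$$
X_a(u)=Q_aT_{aa}(u)\frac{y_{a-1}(u+1)\,y_a(u-1)}{y_{a-1}(u)\,y_a(u)},\qquad
\Lambda_k(u)=\sum_{b_1<\dots<b_k}X_{b_1}(u)\cdots X_{b_k}(u-k+1),
$$

$$
I_a(u)=y_{a-1}(u)\,y_a(u)\,y_{a+1}(u)\,\bigl(X_a(u)+X_{a+1}(u)\bigr).
$$

The elements $I_a(t^a_i)$ are the universal Bethe equations [MTV, (5.5)].

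We say that an expression **has arguments $A$ and denominator $d$** if it is $1/d$ times a $\mathbb C[u,t]$-linear combination of products $T_{p_1q_1}(s_1)\cdots T_{p_nq_n}(s_n)$, where $s_1,\dots,s_n$ is an ordering of the set $A$. For vectors and matrices this is meant entrywise.

**Theorem 1** ([MTV, Theorem 5.4]). *For $k=1,\dots,N$,*

$$
\mathcal T_k(u)\,\mathbb B(t)\equiv\mathbb B(t)\,\Lambda_k(u)+\sum_{a,i}C^a_i\,I_a(t^a_i)\pmod{Y_+}. \tag{4}
$$

*The arguments of $C^a_i$ are $u,\dots,u-k+1$ and all the $t^b_j$ other than $t^a_i$. Its denominator is*

$$
y(u)\,y(u-1)\cdots y(u-k+1)\prod_b\Delta_b\gamma_b^2 .
$$

*Remark.* Formula (5.6) of [MTV] has only $y(u)$ in place of $y(u)\cdots y(u-k+1)$. Shifted factors are necessary. Take $N=3$, $k=2$, $Q=1$, $\xi=(0,1)$, so that $\mathbb B(t)=T_{23}(t)$. Apply (4) to the highest vector of a generic evaluation Verma module, on which $T_{aa}(u)=\lambda_a(u)$. The left side is regular at $u=t+1$. But $\Lambda_2(u)$ has the nonzero residue $\lambda_1(t+1)(\lambda_3(t)-\lambda_2(t))$ there, so the remainder must have a pole. This correction does not affect the next theorem.

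Consider a tensor product of evaluation modules at arbitrary points $z_1,\dots,z_n$. Let $v$ be a *weight singular vector*: $Y_+v=0$ and $T_{aa}(u)v=\lambda_a(u)v$. A product of highest weight vectors is an example. Put $\phi(u)=\prod_j(u-z_j)$, and replace $T_{aa}$ by $\lambda_a$ in $I_a$ and $\Lambda_k$.

**Theorem 2** ([MTV, Theorem 6.1]). *The vector $\mathbb B^v(t)=\prod_{a,i}\phi(t^a_i)\prod_a\gamma_a\cdot\mathbb B(t)v$ is polynomial in $t$. Suppose that a complex point $t$ satisfies all the Bethe equations $(\phi I_a)(t^a_i)=0$ and is off-diagonal, that is, $\prod_a\Delta_a\gamma_a\ne0$. Then*

$$
\mathcal T_k(u)\,\mathbb B^v(t)=\Lambda_k(u)\,\mathbb B^v(t),\qquad k=1,\dots,N.
$$

## 3. Extra sites

Let $M$ be a $Y$-module, possibly over a larger commutative ring of scalars. Let $M^0\subset M$ be a subspace stable under the $T_{pq}(u)$ with $p,q\ge2$, on which $T_{p1}(u)=\delta_{p1}\lambda(u)$ for a scalar series $\lambda(u)$.

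In this section $t_1,\dots,t_r$ are the variables of one colour. Put

$$
\Delta=\prod_{i<j}(t_j-t_i),\qquad \rho=\prod_{i<j}(t_j-t_i-1),\qquad
X(u)=Q_1\lambda(u)\prod_i\frac{u-t_i-1}{u-t_i}.
$$

On a tensor product with $r$ sites we use the matrices

$$
\ell_i(u)_{pq}=\delta_{pq}+\frac{e^{(i)}_{qp}}{u-t_i},\qquad \ell(u)=\ell_r(u)\cdots\ell_1(u).
$$

Let $W$ be the vector representation of $\mathfrak{gl}_{N-1}$, with basis $\mathsf v_2,\dots,\mathsf v_N$. The chain of lower rank is $W^{\otimes r}\otimes M^0$ with the matrix

$$
\bar T(u)=\bigl(T_{pq}(u)\bigr)_{p,q\ge2}\,\ell(u),
$$

all indices running from $2$ to $N$. Let $\bar{\mathcal T}_k(u)$ be its transfer matrices for the twist $\bar Q=\operatorname{diag}(Q_2,\dots,Q_N)$. Define

$$
\mathcal N_k(u)=X(u)\,\bar{\mathcal T}_{k-1}(u-1)+\bar{\mathcal T}_k(u),\qquad
h_i=\operatorname*{res}_{u=t_i}\mathcal N_1(u).
$$

The creation operator $\beta:W^{\otimes r}\otimes M^0\to M$ is

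$$
\beta(\mathsf v_{q_1}\otimes\dots\otimes\mathsf v_{q_r}\otimes f)=T_{1q_1}(t_1)\cdots T_{1q_r}(t_r)f .
$$

**Proposition.** *On $W^{\otimes r}\otimes M^0$ we have*

$$
\mathcal T_k(u)\,\beta=\beta\,\mathcal N_k(u)+\sum_{i=1}^r Z_{k,i}(u)\,h_i, \tag{5}
$$

*where $Z_{k,i}(u)$ has arguments $u,\dots,u-k+1$ and $t_j$ $(j\ne i)$, and denominator $\rho\prod_{n=0}^{k-1}(u-n-t_i)$.*

*Proof.* Let $\mathfrak{gl}_N$ act on $E=\mathbb C[x_2/x_1,\dots,x_N/x_1]$ by $e_{pq}=x_p\,\partial/\partial x_q$. The constants form a trivial submodule. Identify $W$ with the linear polynomials by $\mathsf v_b=x_b/x_1$. The $e_{pq}$ with $p,q\ge2$ act on $W$ as before, and

$$
e_{11}\mathsf v_b=-\mathsf v_b,\qquad e_{1p}\mathsf v_b=\delta_{pb}\cdot1\quad(p\ge2). \tag{6}
$$

On $\widetilde M=E^{\otimes r}\otimes M$ consider the $N\times N$ matrix

$$
\widetilde T(u)=T(u)\,Q'\,\ell(u)\,Q'',\qquad
Q'=\operatorname{diag}(Q_1,1,\dots,1),\quad Q''=\operatorname{diag}(1,Q_2,\dots,Q_N).
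$$

Define $\widetilde{\mathcal T}_k(u)$ by (2) with $\widetilde T$ in place of $TQ$. These operators commute. For $Q_1\neq0$ this is (C), because $\widetilde T=T\cdot(Q'\ell Q'^{-1})\cdot Q$ and conjugation by a constant matrix preserves (1). The case $Q_1=0$ follows since everything is polynomial in $Q_1$. Put

$$
H_i=\operatorname*{res}_{u=t_i}\widetilde{\mathcal T}_1(u),\qquad H=H_1\cdots H_r,\qquad H_{\hat\imath}=\prod_{j\ne i}H_j .
$$

**Step 1: trivial sites.** Let $S_i\subset\widetilde M$ consist of the vectors that are constant at site $i$, and let $S=\sum_iS_i$. The entries of $\widetilde T$ preserve $S_i$. On $S_i$ we have $\ell_i=1$, so there is no pole at $t_i$ and $H_iS_i=0$. As the $H_j$ commute,

$$
HS=0,\qquad H_{\hat\imath}\,S\subset S_i. \tag{7}
$$

On $\bigcap_iS_i=M$ we have $\widetilde{\mathcal T}_k=\mathcal T_k$.

**Step 2: the quotient.** Consider the subspace $W^{\otimes r}\otimes M^0$ of $\widetilde M/S$. By (6) and the choice of $M^0$, each of $T,\ell_r,\dots,\ell_1$ is block upper triangular on it, with blocks of sizes $1$ and $N-1$. These matrices act on different tensor factors. So $\widetilde T$ is block upper triangular there too, with diagonal blocks $X(u)$ and $\bar T(u)\bar Q$.

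In the row determinant, rows $N,\dots,2$ act first. They preserve this subspace, and their first entries kill it. The determinant therefore acts as $(1-X(u)\tau)\operatorname{rdet}(1-\bar T(u)\bar Q\tau)$. In other words, for $w\in W^{\otimes r}\otimes M^0$,

$$
\widetilde{\mathcal T}_k(u)w\equiv\mathcal N_k(u)w,\qquad H_iw\equiv h_iw\pmod S .
$$

Apply $H$ to the first congruence and $H_{\hat\imath}$ to the second. Commutativity and (7) give

$$
\boxed{\ \widetilde{\mathcal T}_k(u)\,Hw=H\,\mathcal N_k(u)w,\qquad Hw\equiv H_{\hat\imath}\,h_iw\pmod{S_i}.\ } \tag{8}
$$

This is already a Bethe ansatz. If all $h_iw=0$, then $Hw$ lies in $\bigcap_iS_i=M$. If $w$ is also an eigenvector of $\mathcal N_k(u)$, then $\mathcal T_k(u)$ acts on $Hw$ by the same eigenvalue. It remains to identify $Hw$.

**Step 3: the lowest term of $Hw$.** Grade $\widetilde M$ by polynomial degree in $E^{\otimes r}$. Let $\pi$ be the projection onto the degree zero part $M$. Let $\pi_i$ be the projection onto the vectors that are linear at site $i$ and constant at the other sites.

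The entry $\ell_{pq}$ has degree $\delta_{p1}-\delta_{q1}$. Hence only the first column of $\widetilde T$ can lower the degree, and $\widetilde{\mathcal T}_k$ and $H_j$ lower it by at most one. The lowering part of $H_j$ is

$$
H_j^-=\sum_{q\ge2}T_{1q}(t_j)\operatorname*{res}_{u=t_j}\ell_{q1}(u).
$$

(We split $Q$ into $Q'$ and $Q''$ so that it does not appear here.) Since $w$ has degree $r$, we have $\pi Hw=H_1^-\cdots H_r^-w$.

Apply these operators from right to left. Each $H_l^-$ kills $S_l$ and preserves every $S_i$. So when applying $H_j^-$ we may compute modulo $S_1+\dots+S_{j-1}$. Suppose inductively that it is applied to a vector that is linear at the sites $l\le j$ and constant at the sites $l>j$. Then $\ell_l=1$ for $l>j$. By (6), the first column of $\ell_{j-1}(t_j)\cdots\ell_1(t_j)$ reduces to $(c_j,0,\dots,0)$, where

$$
c_j=\prod_{l<j}\frac{t_j-t_l-1}{t_j-t_l}.
$$

So $H_j^-$ acts as $c_j\sum_{q\ge2}T_{1q}(t_j)\,e^{(j)}_{1q}$, which makes site $j$ constant. We obtain

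$$
\pi Hw=c_1\cdots c_r\,\beta w=\frac{\rho}{\Delta}\,\beta w. \tag{9}
$$

The same computation, done modulo $S_i$ as well, gives $\pi_iH_{\hat\imath}\,w$. Now site $i$ stays linear. The only change is that for $j<i$ the operator $H_j^-$ acts as

$$
c_j\sum_{p,q\ge2}T_{1q}(t_j)\,\ell_i(t_j)_{qp}\,e^{(j)}_{1p}.
$$

Each difference $t_j-t_l$ occurs once in a denominator. So on $W^{\otimes r}\otimes M^0$ the operator $\pi_iH_{\hat\imath}$ has arguments $t_j$ $(j\ne i)$ and denominator $\Delta$.

**Step 4: degree zero.** Since $\widetilde{\mathcal T}_k$ lowers the degree by at most one,

$$
\pi\widetilde{\mathcal T}_k=\mathcal T_k\,\pi+\sum_i\pi\widetilde{\mathcal T}_k\,\pi_i .
$$

The second formula in (8) gives $\pi_iHw=\pi_iH_{\hat\imath}\,h_iw$. Applying $\pi$ to the first formula in (8) and using (9), we get (5) with

$$
Z_{k,i}(u)=-\frac{\Delta}{\rho}\;\pi\,\widetilde{\mathcal T}_k(u)\,\pi_i\,H_{\hat\imath}. \tag{10}
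$$

On the image of $\pi_i$ all $\ell_j$ with $j\neq i$ act as the identity. Thus $\pi\widetilde{\mathcal T}_k(u)\pi_i$ has arguments $u,\dots,u-k+1$ and denominator $\prod_{n=0}^{k-1}(u-n-t_i)$. ∎

## 4. Proof of Theorems 1 and 2

We iterate the Proposition and read off the denominators.

### The nested form of the Bethe vector

Let $M=Y/Y_+$, and let $\mathbf 1$ be the class of $1$. For $p\ge q$ we have $[T_{pq}(u),T_{aa}(s)]\equiv0$ modulo $Y_+$. Indeed, use the first form of (1) if $p>a$ and the second if $a>q$; for $p=q=a$ the commutator vanishes. So the right multiplications by the $T_{aa}(u)$ are commuting endomorphisms of $M$. We denote them by $\lambda_a(u)$ and treat them, and with them $X_a$, $\Lambda_k$ and $I_a$, as scalars.

Let $M_a\subset M$ be the subspace on which $T_{pq}(u)=\delta_{pq}\lambda_q(u)$ for all $q<a$ and $p\ge q$. It contains $\mathbf 1$. By the second form of (1), it is stable under the $T_{cd}(u)$ with $c,d\ge a$.

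Let $V_a=\operatorname{span}(\mathsf v_a,\dots,\mathsf v_N)$. The **chain of level $a$** is $V_a^{\otimes\xi^{a-1}}\otimes M_a$ with the matrix

$$
T^{[a]}(u)=\bigl(T_{pq}(u)\bigr)_{p,q\ge a}\,\ell(u),
$$

where $\ell$ has indices $a,\dots,N$ and sites at the points $t^{a-1}_i$. Let $\mathcal T_k^{[a]}$ be its transfer matrices for the twist $\operatorname{diag}(Q_a,\dots,Q_N)$.

On the subspace $\mathsf v_a^{\otimes\xi^{a-1}}\otimes M_{a+1}\cong M_{a+1}$ we have, for $p,q>a$,

$$
T^{[a]}_{pa}(u)=0,\qquad T^{[a]}_{aa}(u)=\lambda_a(u)\frac{y_{a-1}(u+1)}{y_{a-1}(u)},\qquad T^{[a]}_{pq}(u)=T_{pq}(u).
$$

So the Proposition applies to level $a$, with this subspace as $M^0$ and with the variables of colour $a$. Its chain of lower rank is level $a+1$, and $X=X_a$. Denote the corresponding objects by $\beta_a$, $\rho_a$, $h^a_i$ and $Z^{[a]}_{k,i}$. Put

$$
\Phi_N=\mathsf v_N^{\otimes\xi^{N-1}}\otimes\mathbf 1,\qquad \Phi_a=\beta_a\Phi_{a+1}.
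$$

Then $\Phi_1=\mathbb B(t)\mathbf 1$. This is the usual nested form of (3) [TV1, Theorem 3.4.2], and we recall why. With $r=\xi^1$, the Yang–Baxter equation gives

$$
\prod_{i<j}R_{ji}=\prod_{j=r+1}^m(R_{jr}\cdots R_{j1})\ \prod_{i<j\le r}R_{ji}\ \prod_{r<i<j}R_{ji}.
$$

The middle product acts on $|2,\dots,2\rangle$ by a scalar that cancels the prefactor of colour $1$ in (3). For $j>r$ only rows and columns $\ge2$ of $T^{(j)}(t_j)$ occur, and this matrix combines with the $j$-th bracket to give $T^{[2]}(t_j)$. The factors $T^{(1)},\dots,T^{(r)}$ give $\beta_1$. Thus $\mathbb B(t)\mathbf 1$ is $\beta_1$ applied to the Bethe vector of level $2$ built on $\mathsf v_2^{\otimes r}\otimes\mathbf 1$. Now iterate.

### The induction

Let $\Lambda_k^{[a]}$ be the part of the sum $\Lambda_k$ with $b_1\ge a$, so that

$$
\Lambda_k^{[a]}(u)=X_a(u)\Lambda^{[a+1]}_{k-1}(u-1)+\Lambda_k^{[a+1]}(u).
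$$

Put

$$
U_k^{[a]}(u)=\bigl(\mathcal T^{[a]}_k(u)-\Lambda^{[a]}_k(u)\bigr)\Phi_a,\qquad \eta^a_i=h^a_i\,\Phi_{a+1}.
$$

Then $U_0^{[a]}=0$ and $U_k^{[N]}=0$, and (5) gives

$$
U^{[a]}_k(u)=\beta_a\Bigl(X_a(u)\,U^{[a+1]}_{k-1}(u-1)+U^{[a+1]}_k(u)\Bigr)+\sum_iZ^{[a]}_{k,i}(u)\,\eta^a_i. \tag{11}
$$

By the definition of $h_i^a$,

$$
\eta^a_i=\operatorname*{res}_{u=t^a_i}\Bigl(\Lambda_1^{[a]}(u)\,\Phi_{a+1}+U_1^{[a+1]}(u)\Bigr). \tag{12}
$$

In $\Lambda_1^{[a]}$ only $X_a+X_{a+1}$ has a pole at $t_i^a$. For $a<N-1$, expand $U_1^{[a+1]}$ by (11). The term $\beta_{a+1}U_1^{[a+2]}(u)$ has no pole at $t_i^a$, since $U_1^{[a+2]}$ does not involve colour $a$. Hence

$$
\eta^a_i=\frac{I_a(t^a_i)}{(y_{a-1}\,y_a'\,y_{a+1})(t^a_i)}\,\Phi_{a+1}+\sum_j\operatorname*{res}_{u=t^a_i}Z^{[a+1]}_{1,j}(u)\;\eta^{a+1}_j, \tag{13}
$$

where the sum is empty for $a=N-1$.

By descending induction, (13) and (11) express $\eta^a_i$ and $U^{[a]}_k$ as sums of terms, each containing exactly one factor $I_c(t^c_l)$. For $a=1$ this is an identity of the form (4).

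### Arguments and denominators

For the moment, ignore the factors $\rho_a$ in denominators. Count $\lambda_a(s)$ or $I_a(s)$ as one occurrence of the argument $s$. Write $t^{\ge a}$ for the variables of colours $\ge a$, and put $d_a=\prod_{b\ge a}\Delta_b\gamma_b^2$. We claim the following.

| | arguments | denominator |
|---|---|---|
| $\beta_a$ | all $t^a_j$ | $\gamma_{a-1}$ |
| $\Phi_a$ | $t^{\ge a}$ | $\prod_{b\ge a-1}\gamma_b$ |
| $Z^{[a]}_{k,i}$ | $u,\dots,u-k+1$ and $t^a_j$, $j\neq i$ | $\prod_{j\ne i}y_{a-1}(t^a_j)\prod_{n=0}^{k-1}(u-n-t^a_i)\,y_{a-1}(u-n)$ |
| $\eta^a_i$ | $t^a_i$ and $t^{\ge a+1}$ | $y_{a-1}(t^a_i)\,d_a$ |
| $U^{[a]}_k$ | $u,\dots,u-k+1$ and $t^{\ge a}$ | $\gamma_{a-1}\,d_a\prod_{n=0}^{k-1}y(u-n)$ |

The first three rows follow from the definitions and the Proposition, because $T^{[a]}(s)$ has argument $s$ and denominator $y_{a-1}(s)$.

The fourth row follows from (13) by descending induction. Note that $y_a'(t^a_i)$ divides $\Delta_a$, and $y_{a+1}(t^a_i)$ divides $\gamma_a$. This settles the first term of (13). The product $Z^{[a+1]}_{1,j}(u)\,\eta^{a+1}_j$ has denominator $(u-t^{a+1}_j)\,y_a(u)\,\gamma_a\,d_{a+1}$. Its residue at $t^a_i$ therefore has a denominator dividing $d_a$.

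The last row follows from (11), since $X_a(u)$ has denominator $y(u)$ and $\gamma_ad_{a+1}$ divides $d_a$.

Let $\mathcal I$ be the $\mathbb C[t]$-module of remainders allowed in Theorem 1, taken modulo $Y_+$. The scalars $\lambda_a(u-n)$ can be written as factors $T_{aa}(u-n)$ just to the left of $I_c(t^c_l)$. So the last row of the table shows that the ideal

$$
\{f\in\mathbb C[t]:\ f\,U_k^{[1]}\in\mathcal I\}
$$

contains a power of $\prod_a\rho_a$. By (S), this ideal is stable under permutations within each colour. Any complex point can be permuted so that $\operatorname{Re}t^a_1\ge\operatorname{Re}t^a_2\ge\cdots$ for each $a$, and then no $\rho_a$ vanishes. So the ideal has no zeros, and it contains $1$ by the Nullstellensatz. This proves Theorem 1. ∎

For Theorem 2, note that $\phi(s)T(s)$ acts as a polynomial in $s$. The row for $\Phi_1$ shows that $\mathbb B^v(t)$ is polynomial. Apply (4) to $v$ and multiply by $\prod_{a,i}\phi(t^a_i)\prod_a\gamma_a$. The remainder becomes a combination of the $(\phi I_a)(t^a_i)$ whose coefficients, for generic $u$, are regular at off-diagonal points. It therefore vanishes at every off-diagonal solution. ∎

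## 5. The Gaudin model

In $U(\mathfrak{gl}_N[x])$ put $L_{pq}(u)=\sum_{n\ge0}(e_{qp}x^n)\,u^{-n-1}$, and fix $K=\operatorname{diag}(K_1,\dots,K_N)$. The transfer matrices are defined by

$$
\operatorname{rdet}\bigl(\partial_u-K-L(u)\bigr)=\sum_k(-1)^k\,\mathcal G_k(u)\,\partial_u^{N-k}. \tag{14}
$$

This is the standard determinant form [CF] of Talalaev's antisymmetrized trace [MTV, (8.3)]. In this section we set

$$
X_a(u)=K_a+L_{aa}(u)+\frac{y_{a-1}'(u)}{y_{a-1}(u)}-\frac{y_a'(u)}{y_a(u)},\qquad
(\partial_u-X_1)\cdots(\partial_u-X_N)=\sum_k(-1)^k\Lambda_k(u)\,\partial_u^{N-k},
$$

$$
J^a_i=\Bigl(K_a-K_{a+1}+L_{aa}-L_{a+1,a+1}+\frac{y_{a-1}'}{y_{a-1}}-\frac{y_a''}{y_a'}+\frac{y_{a+1}'}{y_{a+1}}\Bigr)(t^a_i).
$$

A *string* is a sequence $(t^a_{i_a},t^{a+1}_{i_{a+1}},\dots,t^{b-1}_{i_{b-1}})$ with $a<b$. Attach to it the factor

$$
L_{ab}(t^a_{i_a})\prod_{c=a}^{b-2}\bigl(t^{c+1}_{i_{c+1}}-t^c_{i_c}\bigr)^{-1}.
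$$

The Bethe vector $\mathbb F(t)$ is the sum, over all partitions of the variables into strings, of the products of these factors in order of increasing $a$. Factors with equal $a$ commute. This is [MTV, (8.7)] with the symmetrization written out.

**Theorem 3** ([MTV, Theorems 8.6, 9.2]). *Modulo the left ideal generated by the coefficients of $L_{pq}(u)$ with $p>q$,*

$$
\mathcal G_k(u)\,\mathbb F(t)\equiv\mathbb F(t)\,\Lambda_k(u)+\frac1{y(u)^k\prod_b\gamma_b}\sum_{a,i}C^a_i\,J^a_i .
$$

*Here $C^a_i$ is a $\mathbb C[u,t]$-linear combination of products. Each product has at most $m-1$ factors $L_{pq}(t^b_j)$, all with $(b,j)\ne(a,i)$, and at most $k$ factors $\partial_u^nL_{pq}(u)$, whose orders $n$ add up to at most $k$.*

*Consequently, let $v$ be a weight singular vector in a tensor product of evaluation modules at $z_1,\dots,z_n$. Then $\mathcal G_k(u)$ acts on $\mathbb F(t)v$ by the eigenvalue of $\Lambda_k(u)$ on $v$, at every off-diagonal solution of the equations $J^a_iv=0$ with all $t^a_i\ne z_j$.*

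*Proof.* Repeat Sections 3 and 4 with $L$ in place of $T$, replacing each product $T\ell$ by the sum $L+\sum_i(\ell_i-1)$.

*The Proposition.* On $\widetilde M$ use the matrix $\widetilde L=K+L+\sum_i(\ell_i-1)$, and put

$$
X=K_1+\lambda(u)-\sum_i\frac1{u-t_i},\qquad
\mathcal N_k=\Bigl(X-\frac d{du}\Bigr)\bar{\mathcal G}_{k-1}+\bar{\mathcal G}_k,
$$

$$
H_i=-\operatorname*{res}_{u=t_i}\widetilde{\mathcal G}_2(u),\qquad h_i=-\operatorname*{res}_{u=t_i}\mathcal N_2(u).
$$

Steps 1, 2 and 4 are unchanged, and Step 3 is immediate. Indeed,

$$
\widetilde{\mathcal G}_2=\sum_{p<q}\Bigl(\widetilde L_{pp}\widetilde L_{qq}-\widetilde L_{pq}\widetilde L_{qp}-\frac d{du}\widetilde L_{qq}\Bigr)
$$

has lowering part $-\sum_i\sum_{q\ge2}L_{1q}(u)\,e^{(i)}_{1q}/(u-t_i)$. So $H_j^-=\sum_{q\ge2}L_{1q}(t_j)\,e^{(j)}_{1q}$ and $\pi Hw=\beta w$. Thus (5) and (10) hold with $\Delta/\rho$ replaced by $1$. Moreover $Z_{1,i}=0$, and $(u-t_i)Z_{2,i}(u)$ is $\beta$ with $t_i$ replaced by $u$.

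*The nested form.* The operator $\beta_a$ replaces $\mathsf v_b$ at the site $t^a_j$ by

$$
L^{[a]}_{ab}(t^a_j)=L_{ab}(t^a_j)+\sum_i\frac{e^{(i)}_{ba}}{t^a_j-t^{a-1}_i}.
$$

The first term completes a string beginning at $t^a_j$, and the $i$-th summand extends that string by $t_i^{a-1}$. Each site $i$ is used at most once, because $e_{ba}e_{b'a}\mathsf v_a=0$ for $b,b'>a$. An unused site keeps $\mathsf v_a$ and forms a new string of length one. Hence $\Phi_1=\mathbb F(t)\mathbf 1$.

*The induction.* Formula (11) holds with $(X_a-\frac d{du})U^{[a+1]}_{k-1}(u)$ in place of $X_a(u)U^{[a+1]}_{k-1}(u-1)$. In particular $U_1^{[a]}=0$. At $u=t^a_i$ the sum $X_a+X_{a+1}$ is regular, and derivatives have no residue. So $\Lambda_2^{[a]}$ has the same residue there as $X_aX_{a+1}$, namely $J^a_i$. Therefore (13) becomes

$$
\eta^a_i=-J^a_i\,\Phi_{a+1}-\sum_j\operatorname*{res}_{u=t^a_i}Z^{[a+1]}_{2,j}(u)\;\eta^{a+1}_j .
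$$

By induction, $\eta^a_i$ and $U^{[a]}_k$ are combinations of the $J^c_l$. Each variable $t^b_j$ is an argument at most once in each term, if $J^c_l$ counts as an occurrence of $t^c_l$.

*Denominators.* The residue of $L^{[a+1]}_{pq}(u)$ at $t^a_i$ is the constant $e^{(i)}_{qp}$. So the residue of $Z^{[a+1]}_{2,j}$ there has denominator $(t^a_i-t^{a+1}_j)\prod_{l\ne j}y_a(t^{a+1}_l)$, which divides $\gamma_a$. Hence the coefficients of the $J^c_l$ in $\eta^a_i$ have denominator $\prod_{b\ge a}\gamma_b$. In $U^{[a]}_k$ they have denominator $\prod_{b\ge a-1}\gamma_b$, apart from factors involving $u$.

Finally, give weight $n$ to $(u-t^a_i)^{-n}$ and to $\partial_u^{n-1}L_{pq}(u)$. Every term of $\widetilde{\mathcal G}_k$ has weight at most $k$, and $X_a-\frac d{du}$ raises the weight by at most one. So every term of $U^{[a]}_k$ has weight at most $k$, which gives the remaining bounds.

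The last assertion of the theorem follows by applying the identity to $v$. ∎

*Remark.* The convention of [MTV] also allows $t^a_i=z_j$ when the highest weight at site $j$ is orthogonal to the $a$-th simple root. Let $v=v_1\otimes\dots\otimes v_n$ be the product of highest weight vectors. The Bethe vector is then still defined provided $e_{a+1,a}v_j=0$, as holds in irreducible modules. Indeed, $\mathbb F(t)v$ equals the Schechtman–Varchenko weight function [RSV], in which $t^a_i-z_j$ occurs in a denominator only together with $e_{a+1,a}v_j$.

This case follows by continuity. Add $m$ sites at new generic points, carrying Verma modules. The Bethe equations are linear in the new highest weights $\mu$, with Cauchy matrices of full rank. So for nearby $t$ they are solved by a continuous function $\mu(t)$ that vanishes at the given solution. Let $t$ tend to that solution through generic points, and then pass to the trivial quotients of the new modules.
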